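\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{A direct proof of Beli's criterion for universality over dyadic
local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\QQ{{\mathbb Q}}
\def\fff{\dot F} \def\ffs{\dot F^2}
\def\oo{{\mathcal O}} \def\ooo{\oo^\times} \def\p{{\mathfrak p}}
\DeclareMathOperator\ord{ord}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Beli's classification of the universal
integral quadratic lattices over a dyadic local field. It works in
every rank and for every ramification index, and it uses no
representation or classification theorem for lattices.
\end{abstract}

\section{Introduction}

Throughout, $F$ is a finite extension of $\QQ_2$, with valuation ring
$\oo$, maximal ideal $\p=\pi\oo$ and valuation $\ord$, normalized by
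$\ord\pi=1$. We put $e=\ord 2$, $\fff=F\setminus\{0\}$,
$\oo^2=\{\lambda^2\mid\lambda\in\oo\}$ and $\p^\infty=0$. The Hilbert
symbol is written $(\cdot,\cdot)_\p$.

Spaces and lattices are non-degenerate, with quadratic form $Q$ and
bilinear form $B$, where $B(x,x)=Q(x)$. The symbols $[a_1,\ldots,a_m]$
and $\langle a_1,\ldots,a_m\rangle$ stand for a diagonal space and a
diagonal lattice. A lattice $M$ is \emph{integral} if
$Q(M)\subseteq\oo$ and \emph{universal} if $Q(M)=\oo$. Since $Q(M)$ is
stable under multiplication by $\oo^2$, an integral lattice is
universal once it represents all elements of orders $0$ and $1$.

Xu and Zhang [XZ] found the universal lattices of rank at most $3$,
and Beli [B5, Theorem 2.1] found them in all ranks. Beli starts from
his general criterion for one lattice to represent another, announced
in [B2] and proved in the long paper [B4], and works out each of its
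four conditions when the smaller lattice is unary. Other treatments
exist for special fields. Earnest and Gunawardana [EG] deal with
$\QQ_2$, and He and Hu [HH1] deal with its unramified extensions by
means of O'Meara's representation theorem. We know of no earlier proof
of the general case that is independent of [B4].

Here we prove Beli's theorem directly from the definitions and from the
facts about $F$ listed in \S1.1. There are two ideas. First, a good
BONG gives a basis of the lattice with tridiagonal Gram matrix, and the
invariant $\alpha_1$ can be read from the entries of this matrix.
Second, a universal lattice contains a binary lattice $P$ whose values
are described by one quadratic character. So $P\perp K$ represents $b$
as soon as this character takes the right sign at some $b-Q(z)$ with
$z\in K$. Neither Jordan splittings nor changes of BONG are needed.

\subsection{The map $d$ and the Hilbert symbol}

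For $a\in\fff$ let $d(a)=\max_{x\in F}\ord(1-x^2/a)$ be the order of the
relative quadratic defect. It depends only on the square class of $a$.
Fix a unit $\Delta=1-4\rho$ with $d(\Delta)=2e$. We use the following
standard facts.
\medskip

(1) If $\ord a$ is odd then $d(a)=0$. If $\ord a$ is even then
$d(a)\in\{1,3,\ldots,2e-1\}$, except that $d=2e$ on $\Delta\ffs$ and
$d=\infty$ on $\ffs$. The elements of $1+4\p$ are squares, while $1+c$
is not a square if $\ord c=2e-1$.

(2) $(b,\Delta)_\p=(-1)^{\ord b}$ for all $b\in\fff$.

(3) If $d(a)<2e$ and $t=2e-d(a)$, then the character $(\cdot,a)_\p$ is
trivial on $1+\p^{t+1}$ and non-trivial on $1+\p^t$.

(4) If $\ord c\leq n$ and $\ord c\equiv n\pmod 2$, then
$\p^n\subseteq c\oo^2+\p^{n+1}$.

(5) A binary space of determinant $-D$ which represents $a\in\fff$
represents $b\in\fff$ iff $(ab,D)_\p=1$. A ternary space $V$ represents
every element of $F$ outside the square class of $-\det V$. It
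represents this class iff it is isotropic.
\medskip

For (1), (2) and (5) see [OM, \S\S42 and 63]. For (3) see [B3, \S1] and
[H, Lemma 3]. Fact (4) holds because every element of $\oo/\p$ is a
square.

\subsection{Good BONGs and the invariants $R_i$ and $\alpha_i$}

The following definitions are due to Beli [B1], [B3]. Let $L$ be a
lattice and let $x_1,\ldots,x_m$ be an orthogonal basis of the space
$FL$. Put $a_i=Q(x_i)$ and $R_i=\ord a_i$, and let $L_i$ be the
orthogonal projection of $L$ on $Fx_i+\cdots+Fx_m$. The basis is a
\emph{BONG} (basis of norm generators) of $L$ if
$$x_i\in L_i\quad\text{and}\quad Q(L_i)\subseteq a_i\oo\qquad
(1\leq i\leq m).$$
We then write $L\cong\,\prec a_1,\ldots,a_m\succ$. The BONG is
\emph{good} if $R_i\leq R_{i+2}$ whenever $i+2\leq m$. In that case
$x_i,\ldots,x_m$ is a good BONG of $L_i$.

Given a good BONG and $1\leq i<m$, the number $\alpha_i=\alpha_i(L)$ is
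the least of $(R_{i+1}-R_i)/2+e$ and the numbers
\begin{align*}
&R_{i+1}-R_j+d(-a_ja_{j+1})\qquad(1\leq j\leq i),\\
&R_{j+1}-R_i+d(-a_ja_{j+1})\qquad(i\leq j<m).
\end{align*}
Beli showed that good BONGs always exist and that $R_i$ and $\alpha_i$
depend only on $L$. Our proof uses neither fact, as it works with one
given good BONG.

We agree that $R_i=\infty$ and $L_i=0$ for $i>m$. For instance, the
condition $R_3>1$ includes the case $m=2$.

\section{The main result}

\begin{theorem}[Beli]
Suppose that $M\cong\,\prec a_1,\ldots,a_m\succ$ relative to a good
BONG and that $M$ is integral. For $M$ to be universal it is necessary
and sufficient that $m\geq 2$, $R_1=0$, and either all of I or all of
II hold.
\begin{itemize}
\item[I (a)] $\alpha_1=0$ (equivalently, $R_2=-2e$).
\item[(b)] $[a_1,a_2]$ is isotropic if $R_3>1$.
\item[(c)] $[a_1,a_2]$ is isotropic if $R_3=1$ and $R_4>2e+1$.
\medskip
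\item[II (a)] $\alpha_1=1$ and $m\geq 3$.
\item[(b)] $m\geq 4$ and
$\alpha_3\leq 2\bigl(e-\lfloor\frac{R_3-R_2}2\rfloor\bigr)-1$ whenever
$R_2=1$ or $R_3>1$.
\item[(c)] $[a_1,a_2,a_3]$ is isotropic if $R_2\leq 0$, $R_3\leq 1$ and
$R_4-R_3>2e$.
\end{itemize}
\end{theorem}

We begin with the tridiagonal basis. Let $L$ be any lattice with a good
BONG, in the notation of \S1.2. By the definition of $d$, the maximum
of $\ord(a_{i+1}+\mu^2a_i)$ over $\mu\in F$ is
$R_{i+1}+d(-a_ia_{i+1})$. It is attained at some $\mu_i$ with
$$\ord\mu_i=\lceil(R_{i+1}-R_i)/2\rceil.$$
Indeed, if $R_{i+1}-R_i$ is odd then every element of this order
attains it. If $R_{i+1}-R_i$ is even then the maximum exceeds
$R_{i+1}$, so every element attaining it has this order. Put
$$y_1=x_1,\qquad y_{i+1}=x_{i+1}+\mu_ix_i\quad(1\leq i<m).$$
Then
$$Q\Bigl(\sum X_iy_i\Bigr)=\sum_{i=1}^mc_iX_i^2
+\sum_{i=1}^{m-1}\beta_iX_iX_{i+1},$$
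where $c_1=a_1$, $c_{i+1}=a_{i+1}+\mu_i^2a_i$ and $\beta_i=2\mu_ia_i$.
Hence
$$\ord c_{i+1}=R_{i+1}+d(-a_ia_{i+1}),\qquad
\ord\beta_i=e+\lceil(R_i+R_{i+1})/2\rceil.$$
As the BONG is good, $\ord\beta_1\leq\ord\beta_2\leq\cdots$. We define
$$w(L)=\min\{\ord\beta_1,\ord c_2,\ldots,\ord c_m\},$$
with $w(L)=\infty$ if $m=1$. For $m\geq 2$ the definition of $\alpha_1$
gives
$$w(L)=\lceil R_1+\alpha_1\rceil.$$

\begin{lemma}\label{basis}
(i) We have $R_{i+1}-R_i\geq-2e$, and $\ord c_j\geq R_k$ for all
$k\leq j$. If $R_{i+1}-R_i$ is odd then it is positive.

(ii) The vectors $y_1,\ldots,y_m$ form a basis of $L$.

(iii) If $m\geq 2$ then $\oo y_1+\oo y_2$ contains a multiple of $x_2$
whose value has order $\max\{R_1,R_2\}$.
\end{lemma}

\begin{proof}
(i) Lift $x_{i+1}\in L_{i+1}$ to $v=x_{i+1}+\nu x_i\in L_i$. Both
$Q(v)$ and $2B(v,x_i)=2\nu a_i$ lie in $a_i\oo$. Hence
$4a_{i+1}=4Q(v)-(2\nu)^2a_i\in a_i\oo$, which is the first claim. By the
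choice of $\mu_i$ we have $\ord c_{i+1}\geq\ord Q(v)\geq R_i$. So
$\ord c_{i+1}\geq\max\{R_i,R_{i+1}\}$, and this is at least $R_k$ for
all $k\leq i+1$ because the BONG is good. If $R_{i+1}-R_i$ is odd then
$R_{i+1}=\ord c_{i+1}\geq R_i$.

(ii) By induction on $m$, the projections $x_2,y_3,\ldots,y_m$ of
$y_2,\ldots,y_m$ form a basis of $L_2$. Also $L\cap Fx_1=\oo x_1$. So it
suffices to show that $y_j\in L$ for $j\geq 2$. There is $\lambda\in F$
with $v=y_j+\lambda x_1\in L$, and
$$a_1\lambda^2-2B(v,x_1)\lambda+Q(v)-c_j=0.$$
All coefficients lie in $a_1\oo$, using (i) for $c_j$. Thus $\lambda$ is
integral over $\oo$, so $\lambda\in\oo$ and $y_j\in L$.

(iii) Take $x_2=y_2-\mu_1y_1$ if $R_2\geq R_1$. Otherwise $R_2-R_1$ is
even, and we take $\mu_1^{-1}x_2=\mu_1^{-1}y_2-y_1$.
\end{proof}

\begin{lemma}\label{values}
Let $w=w(L)$.

(i) $Q(L)\subseteq a_1\oo^2+\p^w$ and $w\geq R_1$.

(ii) If $m\geq 2$ then $w=\ord\beta_1$ or $w\not\equiv R_1\pmod 2$.

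(iii) For every integer $n\geq w$ there is $\gamma\in\{0,a_1\}$ such
that $\gamma+\p^n\subseteq Q(L)+\p^{n+1}$.
\end{lemma}

\begin{proof}
(i) In the basis $y_1,\ldots,y_m$ all coefficients of $Q$ lie in
$a_1\oo$, and all except possibly $c_1$ lie in $\p^w$.

(ii) Suppose that $w<\ord\beta_1$, and take the least $j\geq 1$ with
$\ord c_{j+1}=w$. For $i<j$ Lemma \ref{basis}(i) gives
$\ord c_{i+1}>w\geq R_{i+1}$, so $d(-a_ia_{i+1})>0$ and $R_{i+1}-R_i$ is
even. Hence $R_j\equiv R_1\pmod 2$. Next,
$w<\ord\beta_j\leq R_{j+1}+2e$ gives $d(-a_ja_{j+1})<2e$. By \S1.1(1),
$d(-a_ja_{j+1})\equiv R_j+R_{j+1}+1$, and so $w\equiv R_j+1\pmod 2$.

(iii) If some $c_j$, $j\geq 1$, has order at most $n$ and of the same
parity as $n$, then we take $\gamma=0$ and use the multiples of $y_j$,
by \S1.1(4). Suppose there is no such $j$. Then $w=\ord\beta_1$, since
otherwise, by (ii), both parities occur among the orders
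$\ord c_j\leq w$. Put $k=n-w$. We have $\ord c_2+2k\geq n$, and equality
is excluded by our assumption. So for $\lambda\in\p^k$
$$Q(y_1+\lambda y_2)\equiv a_1+\beta_1\lambda\pmod{\p^{n+1}}.$$
As $\beta_1\p^k=\p^n$, we can take $\gamma=a_1$.
\end{proof}

We turn to the binary lattices. By a \emph{basic plane} we mean a
lattice $P$ whose form, in some basis, is $aX^2+\beta XY+a'Y^2$, where
$a\in\ooo$, $\beta,a'\in\oo$ and
$$\ord\beta=0\quad\text{or}\quad\ord a'=1.$$
Such a form is non-degenerate. In the next four statements $P$ is a
basic plane, $a$ is as above, $D=-\det P$ and $\chi=(\cdot,D)_\p$.

\begin{lemma}\label{plane}
A nonzero $b\in\oo$ lies in $Q(P)$ iff $\chi(b)=\chi(a)$.
\end{lemma}

\begin{proof}
By \S1.1(5) we must show that $Q(P)=\oo\cap Q(FP)$. If $\beta$ is a
unit and the form has a non-trivial zero modulo $\p$, then by Hensel's
lemma it is equivalent to $XY$, so $Q(P)=\oo$. In the other cases the
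form is anisotropic modulo $\p$, or $\beta\in\p$ and $\ord a'=1$. Then
$\ord Q(v)\leq 1$ for all primitive $v\in P$, so $Q(v)\notin\oo$ for
all $v\in FP\setminus P$.
\end{proof}

\begin{lemma}\label{sign}
Assume that $d(D)<2e$ and put $t=2e-d(D)$. Let $K$ be a lattice, let
$b,\gamma\in\oo$ be distinct and put $n=t+\ord(b-\gamma)$. If
$\gamma+\p^n\subseteq Q(K)+\p^{n+1}$, then $P\perp K$ represents $b$.
\end{lemma}

\begin{proof}
By \S1.1(3) there is $b'\in(b-\gamma)(1+\p^t)$ with $\chi(b')=\chi(a)$.
Since $b-b'\in\gamma+\p^n$, there is $z\in K$ with
$b-Q(z)\in b'+\p^{n+1}=b'(1+\p^{t+1})$. Then $\chi(b-Q(z))=\chi(a)$, so
$b-Q(z)\in Q(P)$.
\end{proof}

\begin{lemma}\label{ternary}
Let $T=P\perp\langle c\rangle$, where either $\ord c=0$, or $\ord c=1$
and $\ord D$ is even. Then $Q(T)=\oo\cap Q(FT)$.
\end{lemma}

\begin{proof}
If $\ord c=1$ then $T$ represents all units. Indeed, if $d(D)\geq 2e$
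then $\chi$ is trivial on $\ooo$ and Lemma \ref{plane} applies.
Otherwise $t=2e-d(D)$ is odd, so $\p^t\subseteq c\oo^2+\p^{t+1}$ and
Lemma \ref{sign} applies with $\gamma=0$.

Now let $b\in\oo\setminus Q(T)$. In both cases $u=b/c$ lies in $\oo$,
and it is not a square in $F$, as $b\notin c\oo^2$. So
$f(\lambda)=\chi(a)\chi(b-c\lambda^2)$ is defined for all $\lambda\in F$.
By Lemma \ref{plane}, $f=-1$ on $\oo$. For $\lambda\neq 0$ we have
$$b-c(u/\lambda)^2=-u\lambda^{-2}(b-c\lambda^2),\quad\text{so}\quad
f(u/\lambda)=\chi(-u)f(\lambda).$$
Taking $\lambda=1$ we get $\chi(-u)=1$. If $\lambda\notin\oo$ then
$u/\lambda\in\oo$, and so $f(\lambda)=f(u/\lambda)=-1$. Thus $f=-1$ on
all of $F$, which means that $b\notin Q(FT)$.
\end{proof}

\begin{corollary}\label{quaternary}
If $T$ is as in Lemma \ref{ternary} and $0\leq\ord c'\leq 2e+\ord c$,
then $T\perp\langle c'\rangle$ is universal.
\end{corollary}

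\begin{proof}
By Lemma \ref{ternary} and \S1.1(5), $T$ represents all elements of
$\oo$ outside $cD\ffs$. Let $b\in cD\ffs$ have order $0$ or $1$. If
$\ord c=1$ then $\ord b=1$, so in both cases $\ord(c'/b)\leq 2e$.
According to the parity of this order, there is $\lambda\in\oo$ such
that $\lambda^2c'/b$ has order $2e-1$ or is congruent to $4\rho$ modulo
$4\p$. Then $1-\lambda^2c'/b$ is a non-square unit, and so
$b-\lambda^2c'\in Q(T)$.
\end{proof}

From now on $M$ is the lattice of Theorem 2.1, and
$x_i,y_i,\mu_i,c_i,\beta_i$ refer to $M$. If $M$ is universal then
$R_1=0$. Moreover $\pi\notin a_1\oo^2+\p^2$, so $w(M)\leq 1$ by Lemma
\ref{values}(i). Hence both sides of the equivalence in Theorem 2.1
imply that
$$m\geq 2,\qquad R_1=0,\qquad\alpha_1\leq 1,$$
and \emph{we assume this in the rest of the proof}. We put
$$J=\oo y_1+\oo y_2,\qquad K=M_3.$$
Thus $FJ\cong[a_1,a_2]$ and $Q(K)\subseteq\p^{R_3}$. If $m\geq 3$ then
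$K$ has the good BONG $x_3,\ldots,x_m$ and, by Lemma \ref{basis}, the
basis $x_3,y_4,\ldots,y_m$.

\begin{lemma}\label{split}
(i) Either $R_2=1\leq R_3$, or $R_2$ is even and $R_2\leq 0\leq R_3$.

(ii) $\alpha_1=w(M)\in\{0,1\}$, and $\alpha_1=0$ iff $R_2=-2e$.

(iii) $M=J\perp K$.
\end{lemma}

\begin{proof}
(i) As $w(M)\leq 1$, we have $e+\lceil R_2/2\rceil\leq 1$ or
$R_2\leq\ord c_j\leq 1$ for some $j\geq 2$. So $R_2\leq 1$. Also
$R_3\geq R_1=0$, and odd differences $R_{i+1}-R_i$ are positive.

(ii) The only term in the definition of $\alpha_1$ that may fail to be
an integer is $R_2/2+e$ with $R_2=1$, and it exceeds $1$. So
$\alpha_1=w(M)\geq 0$. By Lemma \ref{values}(ii), $w(M)=0$ iff
$\ord\beta_1=0$, that is, iff $R_2=-2e$.

(iii) We may assume that $m\geq 3$. Since $R_3\geq R_2$ and
$R_3\geq R_1$, both $\mu_2$ and $\mu_1\mu_2$ lie in $\oo$. Hence
$y_3-x_3=\mu_2y_2-\mu_1\mu_2y_1\in J$, and $y_3$ can be replaced by
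$x_3$ in the basis of $M$.
\end{proof}

\begin{lemma}\label{small}
Assume that $R_2\leq 0$ and $R_3\leq 1$. Then $M$ is universal iff
$[a_1,a_2,a_3]$ is isotropic or $R_4-R_3\leq 2e$.
\end{lemma}

\begin{proof}
Put $T=J\perp\oo x_3=\oo y_1+\oo y_2+\oo y_3$, so that
$FT\cong[a_1,a_2,a_3]$.

Suppose that $FT$ is anisotropic and $R_4-R_3>2e$. As $R_2$ is even,
there is $b\in-a_1a_2a_3\ffs$ of order $R_3$. If $M$ represents $b$
then $b=Q(v)+Q(v')$ with $v\in FT$ and $v'\in M_4$. Since
$Q(v')\in\p^{R_4}\subseteq 4b\p$, we get $Q(v)\in b\ffs$, contrary to
\S1.1(5). So $M$ is not universal.

For the converse it suffices to write $T=P\perp\langle c\rangle$, where
$P$ is a basic plane with $\ord\det P=R_2$. Indeed, comparing
determinants then gives $\ord c=R_3$. If $FT$ is isotropic, $T$ is
universal by Lemma \ref{ternary}. If $R_4-R_3\leq 2e$, then by Lemma
\ref{basis}(iii) $K$ contains a multiple of $x_4$ whose value has order
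at most $2e+R_3$, and Corollary \ref{quaternary} applies.

If $\ord\beta_1=0$ or $\ord c_2=1$ we take $P=J$. Otherwise $w(M)=1$,
so $\beta_1,\beta_2,c_3\in\p$ and $c_2\in\p^2$. We then take
$$P=\begin{cases}
\oo y_1+\oo(y_2+y_3)&\text{if exactly one of $\beta_2,c_3$ has order }1,\\
\oo(y_1+y_2)+\oo y_3&\text{if both have order }1.
\end{cases}$$
In each case the two generators have values of orders $0$ and $1$, and
their product under $B$ has order $\ord(\beta_1/2)=R_2/2\leq 0$. (In the
second case $\ord\beta_1=\ord\beta_2=1$.) So $P$ is a basic plane whose
Gram matrix lies in $\pi^{R_2/2}GL_2(\oo)$. As
$B(T,T)\subseteq\p^{R_2/2}$, the orthogonal projection on $FP$ maps $T$
into $P$. So $P$ splits $T$, as required.

There remains the case $c_2,c_3,\beta_2\in\p^2$, where we show directly
that $M$ is universal. Here $R_3=0$, since $R_3=1$ would give
$\ord c_3=1$. So $\ord\beta_1=\ord\beta_2\geq 2$, and $w(M)=1$ forces
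$\ord c_j=1$ for some $j\geq 4$. Then $P=\oo x_3+\oo y_j$ is a basic
plane in $K$. By Lemma \ref{basis}(iii), $J$ contains
$\langle a_1,c'\rangle$ for some unit $c'$. The sublattice
$P\perp\langle a_1,c'\rangle$ of $M$ is universal by Corollary
\ref{quaternary}.
\end{proof}

\begin{lemma}\label{large}
Assume that $\alpha_1=1$, and that $R_2=1$ or $R_3>1$. Then $M$ is
universal iff
\begin{equation}
m\geq 4\quad\text{and}\quad
\alpha_3\leq 2\bigl(e-\lfloor(R_3-R_2)/2\rfloor\bigr)-1.\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
Put $t=2e-1+R_2$. By Lemma \ref{split}, $t\geq 1$. If $m\geq 3$, let
$S\in\{0,1\}$ have the parity of $R_3-R_2$ and put $n=t+S$. Then
$n-R_3$ is odd. Also $R_3>S$, because $R_3\leq 1$ only when
$R_2=R_3=1$.
\medskip

\emph{Step 1. Condition $(*)$ holds iff $m\geq 3$ and $w(K)\leq n$.}
If $m\leq 3$ both statements are false, so let $m\geq 4$. The bound in
$(*)$ equals $n-R_3$, and $w(K)=\lceil R_3+\alpha_1(K)\rceil$. By
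definition
$$\alpha_3=\min\{\alpha_1(K),\ R_4+d(-a_1a_2),\ R_4-R_2+d(-a_2a_3)\}.$$
We have $d(-a_1a_2)\geq 1-R_2$, as $c_2\in\p$, and
$d(-a_2a_3)\geq 1-S$. So if one of the last two terms is at most
$n-R_3$, then
$$R_3+R_4\leq n+R_2-1+S=2n-2e,$$
and hence $\alpha_1(K)\leq(R_4-R_3)/2+e\leq n-R_3$ as well. Thus
$\alpha_3\leq n-R_3$ iff $\alpha_1(K)\leq n-R_3$, as claimed.
\medskip

\emph{Step 2. Reduction to the case when $J$ is a basic plane.}
Suppose that $c_2\in\p^2$. Then $R_2\neq 1$, so $R_3\geq 2$ and
$c_j\in\p^2$ for all $j\geq 2$. Now $w(M)=1$ gives $\ord\beta_1=1$, so
$R_2=2-2e$ and $t=1$. Modulo $\p^2$ the values of $M=J\perp K$ have the
form $a_1X^2+\beta_1XY$, so none has order $1$ and $M$ is not
universal. Condition $(*)$ fails too, since for $m\geq 3$ we have
$w(K)\geq R_3\geq 2+S>n$.

So we may assume that $\ord c_2=1$. Then $J$ is a basic plane with
$D=-a_1a_2$ and $d(D)=1-R_2=2e-t$. Its character $\chi$ is non-trivial,
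so $J$ is not universal. This settles the case $m=2$, and we now let
$m\geq 3$.
\medskip

\emph{Step 3. If $w(K)\leq n$ then $M$ is universal.}
Lemma \ref{values}(iii) gives $\gamma\in\{0,a_3\}$ with
$\gamma+\p^n\subseteq Q(K)+\p^{n+1}$. If $\ord b=S$ then
$\ord(b-\gamma)=S$, so $b\in Q(M)$ by Lemma \ref{sign}. If $\ord b=1-S$
then $n'=t+\ord b=n\pm1$. Since $R_3\leq w(K)\leq n$ and $n-R_3$ is
odd, $n'-R_3$ is even and non-negative. So
$\p^{n'}\subseteq a_3\oo^2+\p^{n'+1}$, and Lemma \ref{sign} with
$\gamma=0$ gives $b\in Q(M)$.
\medskip

\emph{Step 4. If $w(K)>n$ then $M$ is not universal.}
Take $b_0\in a_3D\ffs$ of order $S$. By \S1.1(3) there is
$b\in b_0(1+\p^t)$ with $\chi(b)\neq\chi(a_1)$. Let $z\in K$. By Lemma
\ref{values}(i), $Q(z)\equiv a_3\lambda^2\pmod{\p^{n+1}}$ for some
$\lambda\in\oo$. Since $a_3/b_0\in\p$, we get
$$1-\frac{Q(z)}b\equiv 1-\frac{a_3\lambda^2}b
\equiv 1-\frac{a_3\lambda^2}{b_0}\pmod{\p^{t+1}}.$$
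The right side is a unit of the form $1-D\mu^2$, so it lies in the
kernel of $\chi$. By \S1.1(3) the left side is also a unit in this
kernel. Hence $b-Q(z)\neq 0$ and $\chi(b-Q(z))=\chi(b)\neq\chi(a_1)$.
So $b-Q(z)\notin Q(J)$ for every $z\in K$, that is, $b\notin Q(M)$.
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
By Lemma \ref{split}, $\alpha_1\in\{0,1\}$ and $R_2\leq 1$.

Let $\alpha_1=1$. If $R_2\leq 0$ and $R_3\leq 1$, then II reduces to
II (c), and Lemma \ref{small} gives the result. Otherwise II reduces
to $(*)$, and Lemma \ref{large} gives it.

Let $\alpha_1=0$, so that $R_2=-2e$. Then $\beta_1$ is a unit, so $J$
is a basic plane, and $d(-a_1a_2)=\ord c_2+2e\geq 2e$. If $[a_1,a_2]$ is
isotropic then I holds, and $M$ is universal because $J$ is, by Lemma
\ref{plane}. Otherwise $-a_1a_2\in\Delta\ffs$, and by \S1.1(2) the
nonzero values of $[a_1,a_2]$ are the elements of even order. If
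$R_3>1$ then I (b) fails, and $Q(M)\subseteq Q(J)+\p^2$ does not contain
$\pi$. If $R_3\leq 1$ then $[a_1,a_2,a_3]$ is isotropic iff $R_3=0$. So,
by Lemma \ref{small}, $M$ fails to be universal exactly when $R_3=1$
and $R_4>2e+1$, that is, exactly when I (c) fails.
\end{proof}

\section{Some remarks on the proof}

{\bf 1.} Each sufficiency argument above takes place in a sublattice
of rank at most $4$. In Step 3 of Lemma \ref{large} this sublattice is
$J\perp(\oo x_3+\oo y_j)$ for a single $j$. So the proof also shows
that every universal lattice contains a universal sublattice of rank at
most $4$.
\medskip

\noindent{\bf 2.} Several auxiliary statements are known, and were
reproved to keep the argument self-contained. The inequalities of Lemma
\ref{basis}(i) and the splitting of Lemma \ref{split}(iii) are
contained in [B1, \S\S3--4]. Lemma \ref{basis}(ii) is an explicit form,
for good BONGs, of the fact that a BONG determines its lattice
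[B1, \S2]. Parts (i) and (ii) of Lemma \ref{values} correspond to
[B3, Lemmas 2.14 and 2.7(iv)], the first of which relates
$R_1+\alpha_1$ to O'Meara's weight. For Lemma \ref{split}(i) and (ii)
compare [B3, Lemma 2.7] and [B5, Lemmas 2.8 and 2.12]. Lemma
\ref{plane} is a classical property of maximal lattices.

Isotropic ternary lattices such as those of Lemma \ref{ternary} are
treated in [XZ, \S2] through Jordan splittings. The non-represented
elements in Lemmas \ref{small} and \ref{large} are the test elements
that Beli inserts in his representation theorem in
[B5, Lemmas 2.13 and 2.14], and \S1.1(3) is already used to produce
obstructions in [XZ]. An expanded condition like that of Step 1 appears,
for $n$-universality, in [HH2, Theorem 1.1].

\section*{References}

\noindent [B1] C. N. Beli, Integral spinor norm groups over dyadic local
fields, J. Number Theory 102 (2003), 125--182.
\medskip

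\noindent [B2] C. N. Beli, Representations of integral quadratic forms
over dyadic local fields, Electron. Res. Announc. Amer. Math. Soc. 12
(2006), 100--112.
\medskip

\noindent [B3] C. N. Beli, A new approach to classification of integral
quadratic forms over dyadic local fields, Trans. Amer. Math. Soc. 362
(2010), 1599--1617.
\medskip

\noindent [B4] C. N. Beli, Representations of quadratic lattices over
dyadic local fields (2019), arXiv:1905.04552.
\medskip

\noindent [B5] C. N. Beli, Universal integral quadratic forms over
dyadic local fields (2020), arXiv:2008.10113.
\medskip

\noindent [EG] A. G. Earnest and B. L. K. Gunawardana, Local criteria
for universal and primitively universal quadratic forms, J. Number
Theory 225 (2021), 260--280.
\medskip

\noindent [H] J. S. Hsia, Spinor norms of local integral rotations I,
Pacific J. Math. 57 (1975), 199--206.
\medskip

\noindent [HH1] Z. He and Y. Hu, On $k$-universal quadratic lattices
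over unramified dyadic local fields (2022), arXiv:2204.02096.
\medskip

\noindent [HH2] Z. He and Y. Hu, On $n$-universal quadratic forms over
dyadic local fields (2022), arXiv:2204.01997.
\medskip

\noindent [OM] O. T. O'Meara, Introduction to Quadratic Forms,
Springer-Verlag, Berlin, 1963.
\medskip

\noindent [XZ] F. Xu and Y. Zhang, On indefinite and potentially
universal quadratic forms over number fields (2020), arXiv:2004.02090.

\end{document}
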